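# Tame symmetric algebras of period four with three to five simple modules: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdmann, Jaworska-Pastuszak and Skowyrski state that every tame symmetric algebra of period four with $n=3,4$ or $5$ simple modules is socle equivalent to a generalized weighted surface algebra. They reduce the problem to the known biregular case by a computer-assisted enumeration of quivers. We give a short reduction that needs no enumeration. It proves their theorem for $n=4,5$. For $n=3$ the statement as printed is false, because one family is missing. We identify this family and prove the corrected statement.

## 1. Introduction

Algebras are finite-dimensional, basic and connected over an algebraically closed field $K$. An algebra is *TSP4* if it is tame, symmetric and periodic of period four. We write $d_i^+$ and $d_i^-$ for the numbers of arrows leaving and entering a vertex $i$ of its Gabriel quiver. A *1-vertex* has $d_i^+=d_i^-=1$. A quiver is *biregular* if $d_i^+=d_i^-\le 2$ for all $i$.

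### Known results

A *weighted surface algebra* (WSA) [ES2] is defined by a 2-regular quiver with a permutation $f$ of its arrows such that $f^3=1$. Let $\bar\alpha$ be the other arrow with the same source as $\alpha$, and put $g(\alpha)=\overline{f(\alpha)}$. Each $g$-cycle has a weight and a nonzero parameter $c_\alpha$. Let $B_\alpha$ be the $g$-cycle starting with $\alpha$, raised to its weight, and let $A_\alpha$ be $B_\alpha$ without its last arrow. The relations are $\alpha f(\alpha)=c_{\bar\alpha}A_{\bar\alpha}$ and certain zero relations.

As in [SS], we exclude the singular WSAs and allow a border function, which does not change the algebra modulo its socle. WSAs are TSP4, and each $B_\alpha$ is nonzero in them.

An arrow $\alpha$ is *virtual* if $B_\alpha$ has length two. Deleting the virtual arrows gives the Gabriel quiver. A 1-vertex $c$ with $u\to c\to v$ and $u\ne v$ lies on a virtual 2-cycle, and then there is a second 1-vertex $c'$ with $v\to c'\to u$.

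*Generalized weighted surface algebras* (GWSAs) [SS] are defined by gluing blocks of five types, each outlet being glued to an outlet of a **different** block. Blocks I–III give the WSAs. Blocks IV and V have four and five vertices, so a GWSA with three vertices is a WSA.

Let $3\mathcal A$ be the quiver
$$1\underset{\beta}{\overset{\alpha}{\rightleftarrows}}2\underset{\delta}{\overset{\gamma}{\rightleftarrows}}3,$$
and let $3\mathcal C$ be $3\mathcal A$ with a loop at $2$. Define two quivers on five vertices, each with one further arrow, a loop at $x$:
$$\mathsf U:\ x\to i\to\{j,k\}\to w\to x,\qquad \mathsf V:\ x\to\{i,w\}\to\{j,k\}\to x .$$
An arrow between sets stands for one arrow between each pair of their elements.

We use two earlier results, both also used as inputs in [EJS]. The mutations $\mu_i^\pm$ are recalled in §2.3.

**(K1) The biregular case.** *A TSP4 algebra with $3\le n\le5$ whose quiver is biregular and different from $3\mathcal A$ is a WSA.*

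This is part of the main theorems of [ES1] and [EHS2], quoted in [EJS, Theorem 3.6]. Socle equivalence is upgraded to isomorphism by [BEHSY, Theorem 1.2]. Finite representation type does not occur for $n\ge3$ [E2].

**(K2) The construction of GWSAs.** *Let $\Gamma$ be a WSA with $n\geq4$ and let $c$ lie on a virtual 2-cycle. Then $\mu_c^+\Gamma$ is a GWSA. If its quiver is $\mathsf U$, then $\mu_i^+\mu_c^+\Gamma$ is a GWSA too.*

See the proofs of [HSS, Main Theorem] and [SS, Theorem 2].

### The result

Two families of WSAs have Gabriel quiver $3\mathcal A$. Put $x=\beta\alpha$ and $y=\gamma\delta$. Both families satisfy
$$\alpha\varphi=\varphi\beta=\delta\psi=\psi\gamma=0, \tag{1}$$
with $\varphi,\psi$ as follows, where $\lambda,\kappa\in K^*$ are parameters.

* $\Gamma(\ell,m)$ has a virtual 2-cycle between $1$ and $3$, and $g$-cycles $(\alpha\,\beta)$ and $(\gamma\,\delta)$ of weights $\ell,m\ge2$. Here
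$$\varphi=y-\lambda x^{\ell-1},\qquad \psi=x-\kappa y^{m-1}.$$
The singular case $\ell=m=2$, $\lambda\kappa=1$ is excluded.
* $\Sigma(m)$ has virtual loops at $1$ and $3$, and a $g$-cycle $(\alpha\,\gamma\,\delta\,\beta)$ of weight $m$. Here
$$\varphi=x-\lambda(yx)^{m-1}y,\qquad \psi=y-\kappa(xy)^{m-1}x.$$

**Theorem.** *Let $\Lambda$ be a TSP4 algebra with $n$ simple modules.*

*(a) If $n=4$ or $5$, then $\Lambda$ is isomorphic to a GWSA.*

*(b) If $n=3$, then $\Lambda$ is isomorphic to a WSA or to one of the algebras $\mu_1^+\Gamma(\ell,m)$.*

*(c) The algebras $\mu_1^+\Gamma(\ell,m)$ are TSP4. For $(\ell,m)\neq(2,2)$ they are not socle equivalent to any GWSA.*

The extra algebras arise from the construction in (K2), applied with three vertices. This amounts to gluing the two outlets of block IV to each other. So the Main Theorem of [EJS] holds in full if this one gluing is admitted, and fails for $n=3$ otherwise.

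For $\ell\ge3$ the extra algebras have quiver $3\mathcal C$. This quiver is known from Erdmann's algebras of quaternion type [E1], but is absent from [EJS, Proposition 5.1]. For $\ell=2<m$ they have quiver $3\mathcal A$. This is why we exclude $3\mathcal A$ from (K1) and treat it directly.

### What is new in the proof

To my knowledge, [EJS] contains the only previous argument. It uses computed lists of periodicity shadows [BS], of which there are 26 for $n=5$, and the Reconstruction Theorem of [S]. It also uses a structure theory of non-regular vertices, a case-by-case determination of all quivers, and a theorem on iterated mutation. We use none of these, and no lemma of [EJS].

Instead we have three steps.

1. In a tame symmetric algebra, no indecomposable projective has twice the dimension vector of another (§3).
2. Three linear equations then show that a quiver with a vertex of degrees $(1,\ge2)$ or $(\geq2,1)$ is $\mathsf U$ or $\mathsf V$ (§4).
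3. For every other quiver, one value of a Tits form shows that it is at most one mutation away from being biregular (§5).

This proves (a). Section 6 is needed only for the correction at $n=3$. The idea of mutating to the biregular case is from [EJS].

## 2. Tools

From now on $\Lambda=KQ/I$ is TSP4 with $3\le n\le5$, and so is $\Lambda^{\rm op}$. Let $J$ be its radical and $R$ the arrow ideal of $KQ$. Put $P_i=e_i\Lambda$, with dimension vector $\mathbf p_i=(c_{ij})_j$ and dimension $p_i$. Let $a_{ij}$ be the number of arrows $i\to j$.

A path is *free* if it occurs in no element of $I$. Subpaths of free paths are free.

### 2.1 Periodicity

The facts in this subsection come from [ES1, EHS1]; we include the short proofs. Since $\Omega^2S_i\cong\Omega^{-2}S_i$, there is an exact sequence
$$0\to S_i\to P_i\xrightarrow{\ \underline\alpha\ }P_i^-\xrightarrow{\ M_i\ }P_i^+\xrightarrow{\ \underline\beta\ }P_i\to S_i\to0. \tag{2}$$
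Here $P_i^-=\bigoplus_{j\to i}P_j$ and $P_i^+=\bigoplus_{i\to j}P_j$. The column $\underline\alpha$ lists the arrows entering $i$, the row $\underline\beta$ lists those leaving $i$, and $M_i$ has entries in $J$. Applying $\operatorname{Hom}(-,\Lambda)$ gives the corresponding sequence of left modules, with the same matrices.

It follows that
$$\mathbf h_i:=\sum_ja_{ij}\mathbf p_j=\sum_ja_{ji}\mathbf p_j,\qquad h_i:=\dim P_i^\pm>p_i. \tag{3}$$
For the inequality, note that $\dim\Omega^2S_i=h_i-p_i+1$. If $\Omega^2S_i=S_j$ were simple, then $\Omega^2S_j=S_i$. This would give $P_i^\pm=P_j$ and $P_j^\pm=P_i$, hence $n\le2$.

By (3), a 1-vertex has no loop, and no arrow joins two 1-vertices.

Let $I_2$ be the space of quadratic parts of elements of $I$, and put $r_{ik}=\dim e_iI_2e_k$. Let $\overline M_i$ be the linear part of $M_i$. By exactness, the entries of $\underline\beta\,\overline M_i$ span $e_iI_2$, and those of $\overline M_i\,\underline\alpha$ span $I_2e_i$. Hence
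$$r_{ik}\le a_{ki}. \tag{4}$$
In particular, *a path $i\to j\to k$ is free unless there is an arrow $k\to i$.*

Call $(i,j,k)$ a *triangle* if some path $i\to j\to k$ is not free. Each of $(i,j,k)$ and $(j,k,i)$ is a triangle exactly when an arrow $j\to k$ occurs in $\overline M_i$. So *triangles are invariant under rotation*.

### 2.2 Tameness

Tameness passes to quotients, to algebras $eAe$, and to finite convex parts of Galois coverings with torsion-free group [E1, I.4], [DS, Proposition 2]. The Tits form of a tame triangular algebra is nonnegative on nonnegative vectors [P]. This gives two tests, valid for every tame bound quiver algebra.

**Tree test.** Suppose a finite oriented tree maps to $Q$ so that all its paths go to free paths. Suppose also that distinct arrows with a common source, or with a common target, have distinct images. Then the tree is Dynkin or Euclidean.

Indeed, factor out all non-free paths. The path algebra of the tree is a convex part of the universal cover of this monomial quotient.

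**Tits test.** For nonnegative rational vectors $\xi,\eta,\zeta$,
$$q(\xi,\eta,\zeta)=\sum_i(\xi_i^2+\eta_i^2+\zeta_i^2)-\sum_{i,j}a_{ij}(\xi_i\eta_j+\eta_i\zeta_j)+\sum_{i,j}r_{ij}\xi_i\zeta_j\ \ge\ 0 .$$
Indeed, $\Lambda/J^3$ is graded by path length, and $q$ is the Tits form of three consecutive layers of its $\mathbb Z$-cover.

**Lemma 1.**

(a) *In any tame algebra, if there is a double arrow $u\rightrightarrows v$, no other arrow leaves $u$ or enters $v$. If there are four arrows $\{u,u'\}\to\{v,v'\}$, no other arrow leaves $u,u'$ or enters $v,v'$.*

(b) *If $u\rightrightarrows v$, then $a_{tu}=a_{vt}$ for all $t$, and $\mathbf p_u=\mathbf p_v$.*

(c) *Suppose there is no arrow $v\to u$, and two paths of length one or two from $u$ to $v$ have no common arrow. Then $d_u^+=d_v^-=2$. If a further arrow $t\to k$ enters the middle vertex of one of the paths, there is an arrow $v\to t$.*

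(d) *Suppose $v$ has a loop and $d_v^+,d_v^-\ge3$. Then $d_v^\pm=3$. Every successor $t\ne v$ of $v$ has $d_t^-=1$, and all successors of $t$ are predecessors of $v$. The dual statements also hold.*

*Proof.* In (a) and (c), unroll the given unoriented cycle into a long line. A forbidden arrow can be attached near the middle of this line with all paths free. The resulting tree is neither Dynkin nor Euclidean.

In (d), take a copy $v_1\to v_2$ of the loop, two more arrows leaving $v_1$, and two more entering $v_2$. This is a tree of type $\widetilde D_5$, and any forbidden arrow extends it with all paths free.

For (b), the Tits test on coordinate vectors gives
$$0\le q(\epsilon e_t,e_u,e_v)=\epsilon^2+\epsilon(r_{tv}-a_{tu})$$
for small $\epsilon>0$. So $a_{tu}\le r_{tv}\le a_{vt}$, and dually $a_{vt}\le a_{tu}$. Then $2\mathbf p_v=\mathbf h_u=\mathbf h_v=2\mathbf p_u$. ∎

By (a) and connectedness, there are no double loops.

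### 2.3 Mutation

Let $i$ be a vertex of a symmetric algebra $A$ and put $e=1-e_i$. Take the minimal left, respectively right, $\operatorname{add}(eA)$-approximation of $P_i$. View it as a two-term complex $T_i$ whose term in $\operatorname{add}(eA)$ has degree zero. Then $T_i\oplus eA$ is a tilting complex. Its endomorphism algebra is $\mu_i^+A$, respectively $\mu_i^-A$.

These two operations are mutually inverse [AI], and passing to opposite algebras interchanges them. They preserve symmetry, tameness and the period; see [SS, §2]. The new Cartan matrix is the old Cartan form evaluated on the classes of the summands of the tilting complex.

The next lemma describes the new quiver; compare [Du].

**Lemma 2.** *Let $i$ have no loop. Put $\Lambda'=\mu_i^\pm\Lambda$ and $\mathfrak r=eJe$, and let $Q'$ be the quiver of $\Lambda'$.*

(a) *We have $e\Lambda'e=e\Lambda e$. The arrows of $Q'$ at $i$ are those of $Q$ reversed, and the paths of length two through $i$ in $\Lambda'$ are the entries of $M_i$. In both algebras, the other arrows form a basis of $\mathfrak r/\mathfrak r^2$ modulo the paths of length two through $i$.*

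(b) *Suppose $x\to i$ is the only arrow entering $i$, and the arrows leaving $i$ have distinct targets $j$. If $j=x$ occurs, assume that $(x,i,x)$ is a triangle. Then, away from $i$, the quiver changes only as follows. For each $j$, one arrow $j\to x$ is deleted if $(x,i,j)$ is a triangle, and one arrow $x\to j$ is added otherwise.*

*Proof.* (a) By duality we may take $\mu_i^+$, so $T_i=(P_i\xrightarrow{\underline\alpha}P_i^-)$. The identity of $P_i^-$ and the matrix $M_i$ give maps
$$P_i^-\xrightarrow{u}T_i\xrightarrow{v}P_i^+,\qquad vu=M_i.$$
Every map $e\Lambda\to T_i$ factors through $u$. Every map $T_i\to e\Lambda$ factors through $v$, by (2) and the injectivity of $e\Lambda$. Both approximations are minimal, because $\underline\alpha$ and $\underline\beta$ are radical maps.

Radical endomorphisms of $P_i$ factor through $\underline\alpha$. So, after subtracting a scalar, an endomorphism of $T_i$ is homotopic to one that factors through $u$. Thus $Q'$ has no loop at $i$, and its arrows at $i$ are the components of $u$ and $v$. The last assertion of (a) holds for any algebra without a loop at $i$.

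(b) Let $\pi_j$ be the path $x\to i\to j$, and let $m_j\in e_jJe_x$ be the corresponding entry of $M_i$. Every path of length at least two with both ends different from $i$ lies in $\mathfrak r^2$, unless it is one of the $\pi_j$.

If $(x,i,j)$ is a triangle, then $\pi_j\in\mathfrak r^2$, while $m_j\notin J^2$ by §2.1. Otherwise $\pi_j\notin\mathfrak r^2$ and $m_j\in J^2$, so $m_j\in\mathfrak r^2$ because $j\ne x$. Now apply (a). ∎

## 3. No projective is twice another

**Lemma 3.** *In a tame symmetric algebra, $\mathbf p_x\ne2\mathbf p_y$ for all vertices $x,y$.*

*Proof.* Let $A$ be any tame symmetric algebra with just two vertices $x,y$. Put $F=e_yAe_y$, and let $m$ be the minimal number of generators of the right $F$-module $X=e_xAe_y$.

*Claim: if $m\ge3$, then $m=3$ and $c_{xy}<c_{xx}$.*

By Lemma 1(a), a double arrow $x\rightrightarrows y$ would give $m\le2$. So the arrows leaving $x$ are one arrow $\alpha:x\to y$ and one loop $\sigma$. The paths $\sigma^t\alpha$ with $t<m$ form a basis of $X/X\operatorname{rad}F$, and all other paths from $x$ to $y$ vanish in this quotient. Hence these $m$ paths are free.

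Apply the tree test to the comb formed by a line
$$x_1\xrightarrow{\sigma}\cdots\xrightarrow{\sigma}x_m$$
with a tooth $\alpha$ leaving each $x_t$. For $m\geq4$ it properly contains $\widetilde D_5$. So $m=3$.

If $y$ had a loop, we could attach it as an incoming arrow at the end of each tooth. The resulting tree would properly contain $\widetilde E_6$. So $\alpha$ is the only arrow entering $y$, and $X=e_xAe_x\alpha$. The socle of $P_x$ annihilates $\alpha$, whence $c_{xy}<c_{xx}$. This proves the claim.

Now suppose $\mathbf p_x=2\mathbf p_y$ in some tame symmetric algebra. Cutting down by $e_x+e_y$ gives an algebra $A$ as above with
$$(c_{xx},c_{xy},c_{yy})=(4c,2c,c).$$
The surjection $F^m\to X$ kills the socle, so $mc>2c$. By the claim, $m=3$.

Consider $A'=\mu_x^-A$, with $T_x=(P_y^3\to P_x)$. Its Cartan numbers are
$$c'_{xy}=3c-2c=c,\qquad c'_{xx}=9c-12c+4c=c.$$
The left $F$-module $e_yA'e_x=\operatorname{Hom}(T_x,P_y)$ is the quotient of $F^3$ by the maps factoring through $P_x$. These are radical maps, so the module needs three generators. The claim for $A'^{\,\rm op}$ gives $c'_{xy}<c'_{xx}$, a contradiction. ∎

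## 4. Quivers with a fork

A *fork* is a vertex with $d^-=1<d^+$ or $d^+=1<d^-$.

**Proposition 4.** *If $Q$ has a fork, then $Q$ is $\mathsf U$ or $\mathsf V$. Either mutation at the fork turns one of these quivers into the other.*

*Proof.* Both quivers are isomorphic to their opposites. So we may assume that $x\to i$ is the only arrow entering the fork $i$. By (3),
$$p_x>p_i,\qquad \mathbf p_x=\sum_ja_{ij}\mathbf p_j .$$
Hence $i$ has no loop, and each successor $j$ of $i$ has $p_j<p_x$. By Lemmas 1(a) and 3, no double arrow leaves $i$. So $i$ has two or three distinct successors. There is at most one vertex besides $x$, $i$ and these successors.

**There are no double arrows.** Suppose $u\rightrightarrows v$. By Lemma 1(a), $u\notin\{x,i\}$, and $v$ is neither $i$ nor a successor of $i$. Since $u\ne v$, either $u$ is a successor of $i$ or $v=x$. Lemma 1(b) gives $a_{iu}=a_{vi}$, so both hold. It also gives $p_u=p_x$, which is false.

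**A symmetry.** Put $b_{uv}=a_{uv}-a_{vu}\in\{0,\pm1\}$. These numbers determine $Q$ up to loops and 2-cycles. By (3), each vertex $v$ gives a *balance equation*
$$\sum_u b_{uv}\mathbf p_u=0 .$$
The algebra $\Lambda^*=(\mu_i^+\Lambda)^{\rm op}$ has the same arrows at $i$ as $\Lambda$, and $\Lambda^{**}\cong\Lambda$. By Lemma 2(b), $b^*_{jx}=1-b_{jx}$ for each successor $j$ of $i$. For all other pairs of vertices different from $i$, the number $b_{uv}$ changes sign. As $\Lambda^*$ has no double arrows either, $b_{jx}\in\{0,1\}$.

**There are exactly two successors.** Suppose there are three, $j,k,l$. Passing to $\Lambda^*$ if necessary, assume $b_{kx}=b_{lx}=0$. Balance at $x$ gives $b_{jx}=1$ and $p_i=p_j$. Balance at $j$ then reads
$$b_{kj}p_k+b_{lj}p_l=p_k+p_l.$$
So there are paths $i\to\{k,l\}\to j$, although $d_i^+=3$. This contradicts Lemma 1(c).

Call the successors $j,k$, so that $\mathbf p_x=\mathbf p_j+\mathbf p_k$. Call the remaining vertex $w$. If $n=4$, read all $b_{wu}$ as zero.

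**Case 1: $b_{jx}=b_{kx}$.** Passing to $\Lambda^*$ if necessary, assume both are $1$. Balance at $x$ gives $p_i=p_x+b_{wx}p_w$, so $b_{wx}=-1$. Balance at $j$ and $k$ gives
$$b_{kj}p_k=(1-b_{wj})p_w\ge0,\qquad b_{jk}p_j=(1-b_{wk})p_w\ge0 .$$
Therefore $b_{jk}=0$ and $b_{wj}=b_{wk}=1$.

By Lemma 1(a), the arrows $\{i,w\}\to\{j,k\}$ exclude loops and 2-cycles at these four vertices. There is a loop at $x$, since $h_x>p_j+p_k$. Thus $Q=\mathsf V$.

By Lemma 2(b), the quiver of $\Lambda^*$ is $\mathsf U$, possibly with 2-cycles $x\rightleftarrows j$ or $x\rightleftarrows k$ added. Lemma 1(d) at $x$ excludes these. So the proposition holds in this case.

**Case 2: $b_{jx}=1$ and $b_{kx}=0$.** We show that this is impossible. Passing to $\Lambda^*$ and swapping $j,k$ if necessary, assume $b_{wx}\le0$. Balance at $x$, $j$ and $k$ gives
$$\begin{aligned}
\mathbf p_i&=\mathbf p_j+b_{wx}\mathbf p_w,\\
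(b_{wx}+b_{wj})\,\mathbf p_w&=(1-b_{kj})\,\mathbf p_k,\\
-(b_{wx}+b_{wk})\,\mathbf p_w&=(1-b_{kj})\,\mathbf p_j .
\end{aligned}$$
If $b_{kj}\ne1$, positivity forces $b_{wx}=0$, $b_{wj}=1$ and $b_{wk}=-1$. Then $\mathbf p_j=\mathbf p_k$ and $\mathbf p_x=2\mathbf p_j$, contrary to Lemma 3.

So $b_{kj}=1$ and $b_{wj}=b_{wk}=-b_{wx}$. By Lemma 1(a), the arrow $k\to j$ excludes $\{i,w\}\to\{j,k\}$. Hence all $b_{wu}$ vanish and $p_i=p_j$.

Apply Lemma 1(c) to $i\to j$ and $i\to k\to j$. There is no loop or 2-cycle at $j$, and a further arrow entering $k$ can only come from $x$. So $Q$ consists of
$$x\to i\to j\to x,\qquad i\to k\to j,$$
and some of the following: $x\rightleftarrows k$, $x\rightleftarrows w$, a loop at $x$, and a loop at $w$. Since $h_x>p_x=p_i+p_k$, the loop at $x$ or the 2-cycle $x\rightleftarrows w$ is present.

Suppose $x\rightleftarrows k$ is present. A loop at $x$ contradicts Lemma 1(d), as $d_k^-=2$. Without that loop, the paths $x\to\{k,w\}\to x$ contradict Lemma 1(c), as $d_x^+=3$.

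So $k$ is a 1-vertex. Mutating at $k$ gives the arrows $i\rightrightarrows j\to\{x,k\}\to i$, with the same loops and 2-cycle as before. By Lemma 1(d), $x$ cannot have both a loop and a 2-cycle. The new quiver is therefore biregular, so by (K1) it belongs to a WSA. The path $j\to k\to i$ then requires a 1-vertex $k'$ with $i\to k'\to j$. There is none. ∎

## 5. Quivers without forks, and the proof of (a)

**Proposition 5.** *If $Q$ is neither biregular nor $\mathsf V$, then it has a 1-vertex $c$ such that $\mu_c^\pm\Lambda$ has biregular quiver. Moreover, one of the following holds:*

* *$n\ge4$, and the predecessor and successor of $c$ are different;*
* *$Q=3\mathcal C$, and the mutated quiver is $3\mathcal A$.*

*Proof.* For $Q=\mathsf U$, either 1-vertex works, by Lemma 2(b). By Proposition 4 we may now assume that there is no fork. Every vertex is then a 1-vertex or is *thick*, meaning $d^+,d^-\ge2$.

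Let $n_1$ be the number of 1-vertices, and let $t$ be the number of them that belong to a triangle. If the 1-vertex $c$ belongs to no triangle, then $e_cI_2=I_2e_c=0$. No two 1-vertices share an arrow, so (4) gives
$$\sum_{i,j} r_{ij}\le|Q_1|-2(n_1-t).$$

Put $d_i=(d_i^++d_i^-)/2$, so that $\sum d_i=|Q_1|$. Let $\mathbf 1$ be the all-ones vector. The Tits test gives
$$0\le q(\mathbf 1,d,\mathbf 1)\le\sum_i(2-d_i^2+d_i)-2(n_1-t).$$
Each 1-vertex contributes $2$ to the sum. Hence
$$\sum_{i\text{ thick}}(d_i-2)(d_i+1)\le2t. \tag{5}$$

Define the *excess*
$$\varepsilon=\sum_{i\text{ thick}}(d_i^+-2)=\sum_{i\text{ thick}}(d_i^--2).$$
It is a positive integer, because $Q$ is not biregular. If $d_i>2$, then $d_i+1\ge7/2$. So (5) gives
$$7\varepsilon\le4t. \tag{6}$$
In particular $t\ge2$. Choose a triangle $(u,c,v)$ with $c$ a 1-vertex. Both $u$ and $v$ are thick.

*Suppose $u\ne v$.* Then $t+2\le n\le5$. So $n\ge4$, and (6) gives $\varepsilon=1$. Mutation at $c$ reverses $u\to c\to v$ and deletes an arrow $v\to u$. This lowers $d_u^+$ and $d_v^-$ by one and changes no other degree.

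If $d_u^+=d_v^-=3$, the result is biregular. Otherwise it has both a fork and a 1-vertex, so it is $\mathsf U$ by Proposition 4. Mutating back at $c$ would then show that $Q$ is biregular, a contradiction.

*Suppose $u=v$.* Then $v$ has a loop, by (4). Since $n\ge3$, there is a further arrow at $v$, and (3) gives $d_v^+,d_v^-\ge3$.

By Lemma 1(d), $d_v^\pm=3$ and all other neighbours of $v$ are 1-vertices. Let $c'\ne c,v$ be the third successor of $v$. The successor of $c'$ is thick and is a predecessor of $v$, so it is $v$. Hence $Q=3\mathcal C$. Mutation at $c$ deletes the loop. ∎

**Proof of Theorem (a).** Let $n=4$ or $5$. If $Q$ is biregular, apply (K1).

If $Q$ is neither biregular nor $\mathsf V$, take $c$ as in Proposition 5. By (K1), $\Gamma=\mu_c^-\Lambda$ is a WSA. Its 1-vertex $c$ has different predecessor and successor, so it lies on a virtual 2-cycle. By (K2), $\Lambda\cong\mu_c^+\Gamma$ is a GWSA.

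If $Q=\mathsf V$, choose a vertex $s$ with $d_s^-=2$ and $d_s^+=1$. By Proposition 4, $\mu_s^-\Lambda$ has quiver $\mathsf U$, with $s$ in the position labelled $i$. The previous paragraph gives $\mu_s^-\Lambda\cong\mu_c^+\Gamma$. So $\Lambda\cong\mu_s^+\mu_c^+\Gamma$ is a GWSA by (K2). ∎

## 6. Three vertices

For $n=3$, Proposition 5 and (K1) leave only the quivers $3\mathcal A$ and $3\mathcal C$. Cases 1 and 2 below parallel Zhang's normal forms for potentials on $3\mathcal A$ [Z].

Let $Q=3\mathcal A$. The algebra $E=e_2\Lambda e_2$ is local, tame and symmetric, and $\operatorname{soc}E=\operatorname{soc}P_2$. Its radical $\mathfrak m$ is generated by $x=\beta\alpha$ and $y=\gamma\delta$. Put $\varphi=M_1$ and $\psi=M_3$. Both lie in $\mathfrak m$.

By (2), there is no minimal relation from $2$ to $2$. So the four relations (1) generate $I$ modulo $RI+IR$, hence modulo every power of $R$. In particular $I\subseteq R^3$, and $x,y$ are independent modulo $\mathfrak m^2$.

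**Allowed changes.** The following changes preserve (2), as do their analogues for $\psi$.

* Replace $\varphi$ by an element generating the same left ideal and the same right ideal of $E$. If $\varphi\notin\mathfrak m^2$, this allows adding any element of $\operatorname{soc}E$.
* Replace $(\alpha,\varphi)$ by $(\alpha v,v^{-1}\varphi)$, for a unit $v\in E$.

**Recognition.** If $\varphi,\psi$ have the form given for $\Gamma(\ell,m)$ or $\Sigma(m)$, then $\Lambda$ maps onto that WSA. Suppose that at each vertex one of the cycles $B_\bullet$ lies in $\operatorname{soc}\Lambda$. These cycles have nonzero images. So the map is injective on the socle and is an isomorphism.

**Linear terms.** Write
$$\varphi\equiv ax+by,\qquad\psi\equiv cx+dy\pmod{\mathfrak m^2}.$$
Then $b\neq0$ means that $\gamma\delta\beta$ is not free, and $c\ne0$ means that $\delta\beta\alpha$ is not free. By (2) at vertex $2$, each holds exactly when $\delta\beta$ occurs in the $(\gamma,\alpha)$-entry of $M_2$. So $b=0$ if and only if $c=0$.

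In Lemma 2(a) at vertex $1$, the space $\mathfrak r/\mathfrak r^2$ has basis $x,\gamma,\delta$, and $\varphi$ has class $ax$. Therefore
$$\mu_1^\pm\Lambda\text{ has quiver }3\mathcal A\text{ if }a\ne0,\text{ and quiver }3\mathcal C\text{ if }a=0. \tag{7}$$

**Case 1: $bc\ne0$ and $ad\ne bc$. Then $\Lambda\cong\Gamma(\ell,m)$.**

The elements $x,\varphi$ generate $E$ and satisfy $x\varphi=\varphi x=0$. So $E$ is commutative, and $y$ is a polynomial in $x$ plus a unit multiple of $\varphi$. Treating $\psi$ likewise, we may assume
$$\varphi=y-G(x),\qquad\psi=x-H(y),$$
for polynomials $G,H$ without constant term.

If $G=0$, then $\alpha\gamma\delta=0$. The nonzero path $\alpha\gamma$ would then lie in $\operatorname{soc}P_1\subseteq e_1\Lambda e_1$, which is impossible. So $G\ne0$, and similarly $H\neq0$. Let their lowest terms be $\lambda x^{\ell-1}$ and $\kappa y^{m-1}$.

From $y\psi=0$ and $\alpha\varphi=0$ we get
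$$\alpha\,G(x)\bigl(x-H(G(x))\bigr)=0 .$$
The condition $ad\ne bc$ says that $G'(0)H'(0)\ne1$. Hence $\alpha x^\ell=0$. Consequently $x^{\ell+1}=0$ and $x^\ell y=x^\ell G(x)=0$.

So $x^\ell$ and $\alpha x^{\ell-1}\beta$ lie in the socle. Similarly $y^m$ and $\delta y^{m-1}\gamma$ do. We may therefore drop the higher terms of $G$ and $H$, and recognition applies.

**Case 2: $ad=bc\ne0$. Then $\Lambda\cong\mu_1^+\Gamma(\ell,m)$.**

By (7), $\Lambda'=\mu_1^-\Lambda$ has quiver $3\mathcal A$. By Lemma 2(a) it has the same $E,\gamma,\delta$, and $x'=\varphi$. Both $\psi'E$ and $\psi E$ equal the right annihilator of $\delta$ in $E$. So, modulo $\mathfrak m^2$, the element $\psi'$ is a nonzero multiple of $\psi$, hence of $x'$.

Thus $d'=0$ and $c'\ne0$, and therefore $b'\ne0$. Case 1 applies to $\Lambda'$.

**Case 3: $b=c=0$. Then $ad\neq0$ and $\Lambda\cong\Sigma(m)$.**

The relations of $E$ are $x\varphi,\varphi x,y\psi,\psi y$. Their quadratic parts are $ax^2$ and $dy^2$. The Tits test for $E$ at $(1,2,1)$ requires two independent quadratic parts. So $ad\ne0$, and we normalize $a=d=1$.

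Now $x^2,y^2\in\mathfrak m^3$, so $\mathfrak m^r/\mathfrak m^{r+1}$ is spanned by the two alternating words of length $r$. If these words are dependent, multiplying the dependence by $x$ and $y$ on either side gives $\mathfrak m^{r+1}=0$. Hence they are independent for $r<N$, where $\mathfrak m^N=\operatorname{soc}E$. Also $N\geq3$, since $xy$ and $yx$ are independent modulo $\mathfrak m^3$.

The symmetrizing form is nonzero on the socle and invariant under rotation of words. If $N$ were odd, each alternating word of length $N$ would rotate to a word containing a square, which is zero. So $N=2m$ with $m\ge2$.

Put $w=x-\varphi$. Then $xw=x^2=wx$. Suppose $w\in\mathfrak m^r$ with $2\le r<N$. We improve $w$ modulo $\mathfrak m^{r+1}$.

* Let $r=2s$. Then $r+1<N$, and $xw=wx$ forces $w\equiv\nu\bigl((xy)^s+(yx)^s\bigr)$ for some scalar $\nu$. Put $z=\nu(yx)^{s-1}y$, and replace $(\alpha,\varphi)$ by $(\alpha(1-z),(1-z)^{-1}\varphi)$. The new $w$ is congruent to $w-xz-zx\equiv0$.
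* Let $r=2s+1$, and write $w\equiv\lambda(yx)^sy+\nu(xy)^sx$. Replacing $\varphi$ by $\varphi+\nu\varphi(yx)^{s-1}y\varphi$ removes the second term. If $r+1<N$, then $xw=wx$ forces $\lambda=0$.

Iterating and discarding a socle term, we reach $\varphi=x-\lambda(yx)^{m-1}y$. The same procedure gives $\psi=y-\kappa(xy)^{m-1}x$. It alters the expression for $\varphi$ only by a socle term, which we again discard.

If $\lambda=0$, then $\alpha\beta\alpha=0$, so
$$\alpha\beta\in\operatorname{soc}P_1\subseteq\alpha\gamma J\subseteq J^3.$$
This contradicts $I\subseteq R^3$. So $\lambda\ne0$, and similarly $\kappa\ne0$. The cycles $(xy)^m$, $\alpha(yx)^{m-1}y\beta$ and $\delta(xy)^{m-1}x\gamma$ lie in the socle, so recognition applies.

**Proof of Theorem (b).** The three cases settle $Q=3\mathcal A$. Let $Q=3\mathcal C$, labelled so that the vertex $c$ of Proposition 5 is $1$. Then $\mu_1^-\Lambda$ has quiver $3\mathcal A$, and by (7) it has $a=0$. This is possible only in Case 1. Hence $\Lambda\cong\mu_1^+\Gamma(\ell,m)$. ∎

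**Proof of Theorem (c).** The algebra $A=\mu_1^+\Gamma(\ell,m)$ is a mutation of a WSA, so it is TSP4. A GWSA with three vertices is a WSA. Socle equivalence of the symmetric algebras in question preserves the Gabriel quiver and the Cartan matrix.

If $\ell\ge3$, then $a=0$ for $\Gamma(\ell,m)$, so $A$ has quiver $3\mathcal C$ by (7). Three arrows leave vertex $2$, which is impossible in a WSA.

If $\ell=2$ and $m\ge3$, then $A$ has quiver $3\mathcal A$. The standard bases [ES2, Lemma 4.7] give
$$\mathbf p_1=(\ell+1,\ell,1),\qquad \mathbf p_2=(\ell,\ell+m,m)$$
for $\Gamma(\ell,m)$. Since $[T_1]=[P_2]-[P_1]$, the algebra $A$ has $c_{12}=m$ and $c_{13}=m-1$.

By the same bases, a WSA with quiver $3\mathcal A$ has either $c_{13}=1$ (the family $\Gamma$) or $c_{12}=c_{23}=2c_{13}$ (the family $\Sigma$). For $m\geq3$, the algebra $A$ satisfies neither condition. ∎

## References

[AI] T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012).

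[BEHSY] J. Białkowski, K. Erdmann, A. Hajduk, A. Skowroński, K. Yamagata, *Socle equivalences of weighted surface algebras*, arXiv:2006.12923.

[BS] J. Białkowski, A. Skowyrski, *Periodicity shadows II. Computational aspects*, arXiv:2411.19682.

[DS] P. Dowbor, A. Skowroński, *On Galois coverings of tame algebras*, Arch. Math. 44 (1985).

[Du] A. Dugas, *Tilting mutation of weakly symmetric algebras and stable equivalence*, arXiv:1110.1679.

[E1] K. Erdmann, *Blocks of Tame Representation Type and Related Algebras*, Lecture Notes in Math. 1428, Springer, 1990.

[E2] K. Erdmann, *A note on representation-finite symmetric algebras*, arXiv:2304.11877.

[EHS1] K. Erdmann, A. Hajduk, A. Skowyrski, *Tame symmetric algebras of period four*, arXiv:2304.08414.

[EHS2] K. Erdmann, A. Hajduk, A. Skowyrski, *Algebras of generalized quaternion type: biregular case*, preprint; cited here as quoted in [EJS].

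[EJS] K. Erdmann, A. Jaworska-Pastuszak, A. Skowyrski, *Tame symmetric algebras of period four with small Gabriel quivers*, arXiv preprint, March 2026.

[ES1] K. Erdmann, A. Skowroński, *Algebras of generalized quaternion type*, Adv. Math. 349 (2019), 1036–1116.

[ES2] K. Erdmann, A. Skowroński, *Weighted surface algebras: general version*, arXiv:1902.04063, and its corrigendum.

[HSS] T. Holm, A. Skowroński, A. Skowyrski, *Virtual mutations of weighted surface algebras*, arXiv:2006.13075.

[P] J. A. de la Peña, *On the dimension of the module-varieties of tame and wild algebras*, Comm. Algebra 19 (1991).

[S] A. Skowyrski, *Periodicity shadows I: A new approach to combinatorics of periodic algebras*, arXiv:2411.17381.

[SS] A. Skowroński, A. Skowyrski, *Generalized weighted surface algebras*, arXiv:2106.15218.

[Z] H. Zhang, *Local forms for the double $A_n$ quiver*, arXiv:2412.10042.
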